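\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\zp}{z_\partial}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hm}{hm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Boundary arcs in double dimers]{Boundary arcs in double dimers:\\ a short proof of conformal invariance}
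\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lis, Rey and Ryan proved that the number of boundary arcs enclosing a point has the same conformally invariant limit law in the folded and in the shifted double dimer model. We give a short proof that treats both models at once. A sign count turns the generating function into a determinant built from the difference of two inverse Kasteleyn matrices. This difference has no singularity, and its limit follows from the convergence of discrete Green functions and harmonic measures. We recover the moment formulas without assuming a flat piece of boundary. We also identify the limiting generating function as the Fredholm determinant of a secant kernel on an interval.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
Two dimer covers of a planar graph, drawn on top of each other, form loops and doubled edges. Kenyon~\cite{Ken14} showed that the topology of the loops is conformally invariant in the scaling limit. If some boundary vertices are covered only once, one also sees \emph{arcs} joining these vertices. Berestycki, Lis and Qian~\cite{BLQ} conjectured, for one model of this kind, that the arcs converge to the arc loop ensemble (ALE) of~\cite{ASW}. The ALE is the family of level lines shared by the Dirichlet and the Neumann Gaussian free field in the coupling of Qian and Werner~\cite{QW}.

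Lis, Rey and Ryan~\cite{LRR} supported the conjecture by finding the limit law of the number of arcs around a point. The purpose of this article is to prove their theorem by a shorter and more elementary route.

\subsection*{Discrete models}
Take a Temperleyan approximation, with mesh $\eps$, of a domain $U^r$ symmetric about the real line, and let $U$ be the upper half of $U^r$. The \emph{folded} model reflects the lower half of a uniform dimer cover onto the upper half. The \emph{shifted} model superimposes independent uniform covers of the closed and of the open upper half of the graph. In both, a configuration has probability proportional to
\[
 2^{\#\text{loops}}\,\kappa^{\#\text{arcs with more than one edge}},
\]
with $\kappa=2$ for the folded model and $\kappa=1$ for the shifted one. We carry $\kappa$ as a parameter, so that a single argument serves for both.

\subsection*{Main results}
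Let $n_\eps(z)$ be the number of arcs enclosing $z\in U$, and let $o_\eps(z)\in\{0,1\}$ be its parity.

\begin{theorem}\label{thm:intro}
As $\eps\to0$, the pair $(n_\eps(z),o_\eps(z))$ converges in law and with all joint moments. The limit law is the same in the two models. It depends only on the harmonic measure of the real boundary segment of $U$ seen from $z$, and is therefore conformally invariant.
\end{theorem}

Theorem~\ref{thm:main} gives the limiting generating function, and Corollary~\ref{cor:main} gives the moments in the form of~\cite[Theorem 3.4]{LRR}.

The proof in~\cite{LRR}, which is the only earlier one we know, starts from a Pfaffian formula for $\mathrm{SL}_2$ connections with boundary vectors. It then treats the two models separately. This requires the asymptotics of the inverse Kasteleyn matrix due to Kenyon~\cite{Ken00} and to Russkikh~\cite{Russ}, each extended to a flat piece of the boundary. The proof ends with a moment problem.

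We use none of these results. Our starting point is the identity
\[
 \EE_\kappa\Big[\prod_{\text{arcs }A}\Big(1+\int_A a\Big)\Big]=\det\big(I+(K_\kappa^{-1}-K_0^{-1})S\big),
\]
where $a$ is a discrete $1$-form and $S$ is the matrix that encodes it. The Kasteleyn matrices $K_\kappa$ and $K_0$ differ only along the real line. The difference of their inverses is thus the gradient of a function that is harmonic and bounded away from that line. A linear barrier controls it near a highest point of the domain, and dominated convergence does the rest. The inputs are the theorems of Kasteleyn and Temperley and standard facts on discrete harmonic functions~\cite{CS}.

Several ideas come from earlier work. The generating function that we study, and its expansion in traces along a zipper, are those of~\cite{LRR}, building on~\cite{Ken14}. The identity above is a reformulation of the unipotent case of~\cite[Proposition 2.1]{LRR}, for which we give a direct proof. The splitting of a symmetric Kasteleyn matrix into even and odd parts is the algebraic form of Ciucu's factorisation theorem~\cite{Ciu,Kup}. Its link with double dimers was noted by Kenyon and Wilson~\cite{KW}. Writing an inverse Kasteleyn matrix as the gradient of a Green function goes back to~\cite{Ken00}. For the loops, related determinants are studied in~\cite{Dub,BC,BI}, and convergence as curves in the half-plane is the subject of the recent preprint~\cite{OAI}. We do not address the convergence of the arcs as curves.

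\subsection*{Organisation of the article}
\begin{itemize}
\item Sect.~\ref{sec:formula} defines the discrete models and proves the determinant formula.
\item Sect.~\ref{sec:result} states the main theorem and derives Theorem~\ref{thm:intro} from it.
\item Sect.~\ref{sec:proof} proves the main theorem for both models.
\item App.~\ref{app} proves the estimate on $K_\kappa^{-1}-K_0^{-1}$ used in Sect.~\ref{sec:proof}.
\end{itemize}

\section{A determinant formula for the arcs}\label{sec:formula}

\subsection{Setup and formula}
Put $h=\eps/2$. Let $U^r_\eps$ be a finite connected subgraph of $\eps\ZZ^2$ that is invariant under complex conjugation and whose bounded faces are lattice squares. It meets the real line, which we call the \emph{axis}, in a path. Let $b_0$ be the right end of this path.

The \emph{Temperleyan graph} $\G^r$ has a white vertex at the midpoint of each edge of $U^r_\eps$. Its black vertices are the centres of the bounded faces (type $B_0$) and the vertices other than $b_0$ (type $B_1$). Edges join vertices at distance $h$. The bounded faces of $\G^r$ are squares, and $\G^r$ has dimer covers by Temperley's bijection with spanning trees~\cite{KPW}.

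Let $U_\eps$ and $\G$ be the parts of $U_\eps^r$ and $\G^r$ in the closed upper half-plane. The vertices of $\G$ on the axis form a path $\partial$, which is black at its left end and white at its right end. The other vertices of $\G$ form the \emph{bulk}.

A \emph{configuration} $\omega$ is a multiset of edges of $\G$ covering each bulk vertex twice and each vertex of $\partial$ once. It consists of doubled edges, loops, and arcs with both ends in $\partial$. An arc is \emph{trivial} if it is a single edge. By planarity, the vertices of $\partial$ under an arc are paired among themselves, so the ends of the arc have opposite colours. \emph{We orient every arc from its white end to its black end.} For $\kappa>0$ define
\[
 \PP_\kappa(\omega)\propto 2^{\#\text{loops}}\,\kappa^{\#\text{nontrivial arcs}}.
\]
Each loop and each nontrivial arc can be unfolded in two ways, so folding a uniform cover of $\G^r$ gives $\PP_2$. When covers of $\G$ and of $\G\setminus\partial$ are superimposed, a loop can be split between them in two ways and an arc in only one. So the shifted model has law $\PP_1$.

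For a white vertex $w$, let $\nu_w=i$ if its edge in $U_\eps$ is horizontal and $\nu_w=1$ if it is vertical. Then $w\pm h\nu_w$ are the adjacent faces and $w\pm ih\nu_w$ are the ends of the edge. For $\kappa\ge0$, put $\kappa_w=\kappa$ if $w\in\partial$ and $\kappa_w=1$ otherwise. For a function $f$ on the black vertices of $\G$, extended by zero, set
\begin{equation}\label{eq:K}
 (K_\kappa f)(w)=\kappa_w\big[f(w+h\nu_w)-f(w-h\nu_w)\big]-\big[f(w+ih\nu_w)-f(w-ih\nu_w)\big].
\end{equation}
This is the discrete Cauchy--Riemann operator, modified on the axis. Its matrix is square by Euler's formula. The signs of the entries of $K_1$ multiply to $-1$ around every bounded face of $\G$.

Let $a$ be a complex antisymmetric function on oriented edges, supported on edges with both ends in the bulk. Write $\int_Aa$ for its sum along an oriented arc $A$, and put $S(w,b)=a(w,b)K_1(w,b)$.

\begin{proposition}\label{prop:formula}
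The matrix $K_\kappa$ is invertible for every $\kappa\ge0$. For $\kappa>0$,
\begin{equation}\label{eq:formula}
 \EE_\kappa\Big[\prod_{\mathrm{arcs}\ A}\Big(1+\int_Aa\Big)\Big]=\det\big(I+(K_\kappa^{-1}-K_0^{-1})S\big).
\end{equation}
\end{proposition}

\subsection{Proof of the formula}
Fix $\kappa>0$. Multiply the entries of $K_1$ on the edges of $\partial$ by $2/\kappa$, and extend the result to $\G^r$ by $K(\bar w,\bar b)=K(w,b)$. Each bounded face of $\G^r$ lies on one side of the axis, so its signs still multiply to $-1$. By Kasteleyn's theorem~\cite{Kas}, all dimer covers of $\G^r$ then contribute their weights to $\det K$ with the same sign. In particular $\det K\neq0$.

For each edge $wb$ in the bulk of $\G$, add a \emph{chord} from $w$ to $\bar b$ with entry $\widehat S(w,\bar b)=2S(w,b)$. All other entries of $\widehat S$ are zero.

\begin{lemma}\label{lem:lifts}
The left-hand side of \eqref{eq:formula} equals $\det(K+\widehat S)/\det K$.
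\end{lemma}

\begin{proof}
The terms of $\det(K+\widehat S)$ are indexed by the perfect matchings of $\G^r$ with the chords added. Each such matching folds onto a configuration $\omega$, and we call it a \emph{lift} of $\omega$.

Fix $\omega$ and orient its loops arbitrarily, viewing a doubled edge as a loop of length two. At each bulk vertex $v$, exactly one of the two edges of $\omega$ is traversed from white to black. A lift attaches this edge to one of $v,\bar v$ and the other edge to the other. Put $\xi(v)=+$ if the white-to-black edge is attached to $v$, and $\xi(v)=-$ otherwise. Whatever the colour of $v$, a step $v\to v'$ between bulk vertices lifts as follows:
\begin{itemize}
\item to an edge of $\G^r$, if $\xi(v)=\xi(v')$;
\item to a chord, if $(\xi(v),\xi(v'))=(+,-)$;
\item to a pair with white end below the axis and black end above it, if $(\xi(v),\xi(v'))=(-,+)$.
\end{itemize}
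The third case is forbidden. Hence $\xi$ is constant on each loop. This gives two lifts of a loop and one of a doubled edge, for which the two constants describe the same matching. Along a nontrivial arc, $\xi$ is either constant or changes once, from $+$ to $-$.

Changing $\xi$ at one vertex $v$ composes the matching with the transposition of $v$ and $\bar v$. Since $K$ is symmetric under reflection, the term of a lift $\xi$ is the term of the lift $\xi\equiv+$ multiplied by
\[
 (-1)^{\#\{v\,:\,\xi(v)=-\}}\prod_{\text{chords }w\bar b}2a(w,b).
\]
Loops and arcs have an even number of bulk vertices, so constant signs give the factor $1$. Suppose that an arc has its chord at the step $v\to v'$. Since the arc ends at a black vertex, the number of its minus signs is even if $v$ is white and odd if $v$ is black. In both cases the factor is $2a(v,v')$. The lifts of a nontrivial arc $A$ therefore contribute $2+2\int_Aa$ in total.

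Finally, the lift $\xi\equiv+$ is a dimer cover of $\G^r$. Its term is $\pm(2/\kappa)^{\#\text{trivial arcs}}$, with a sign that does not depend on $\omega$. There are always $|\partial|/2$ arcs, so
\[
 \det(K+\widehat S)=\pm(2/\kappa)^{|\partial|/2}\sum_\omega 2^{\#\text{loops}}\kappa^{\#\text{nontrivial arcs}}\prod_A\Big(1+\int_Aa\Big).
\]
Divide by the same identity for $a=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $f$ be a function on the black vertices of $\G$ and $f^+$ its even extension to $\G^r$. Then $Kf^+$ is even, and it equals $K_\kappa f$ in the bulk and $\frac2\kappa K_\kappa f$ on $\partial$.

If $K_0f=0$ on $\partial$, then $f$ is constant along the axis, and hence zero there because $f(b_0)=0$. In this case $f$ has an odd extension $f^-$. The function $Kf^-$ is odd and equals $K_0f$ on $\G$.

A null vector of $K_\kappa$ or $K_0$ would thus extend to one of $K$, so both matrices are invertible. Moreover, for $w$ in the bulk,
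\[
 K(K_\kappa^{-1}\delta_w)^+=\delta_w+\delta_{\bar w},\qquad K(K_0^{-1}\delta_w)^-=\delta_w-\delta_{\bar w}.
\]
Add these equations, apply $K^{-1}$, and evaluate at $\bar b$. This gives
\[
 2K^{-1}(\bar b,w)=K_\kappa^{-1}(b,w)-K_0^{-1}(b,w).
\]
Only the columns of $K^{-1}\widehat S$ below the axis can be nonzero. Restricting to the corresponding block shows that $\det(I+K^{-1}\widehat S)$ is the right-hand side of \eqref{eq:formula}. Lemma~\ref{lem:lifts} completes the proof.
\end{proof}

\section{Folded and shifted dimers in the scaling limit}\label{sec:result}

\subsection{Domains and observables}
Let $U^r$ be a bounded domain, symmetric about the axis, whose boundary is a $C^1$ Jordan curve. Write $U^r\cap\RR=(p_-,p_+)$ and $U=U^r\cap\{\Im>0\}$. For each small $\eps$, let $U^r_\eps$ be as in Sect.~\ref{sec:formula}. We assume that it is induced by a set of lattice points in the closure of $U^r$, and that this set contains all lattice points of $U^r$ at distance more than $C\eps$ from $\partial U^r$. Throughout, $c$ and $C$ are positive constants independent of $\eps$.

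Fix $z\in U$ and assign it to a face of $\G$ whose closure contains it. An arc \emph{encloses} $z$ if it separates this face from infinity in the upper half-plane. Write
\[
 n_\eps(z)=2q_\eps+o_\eps,\qquad o_\eps=o_\eps(z)\in\{0,1\},
\]
for the number of such arcs.

Let $\zp$ be a point of $\partial U$ with maximal imaginary part $L$. Join $z$ to $\zp$ in $U$ by a simple path $\gamma$ made of finitely many horizontal and vertical segments, the last one vertical. The tangent to $\partial U$ at $\zp$ is horizontal, so
\begin{equation}\label{eq:cone}
 \dist(x,\partial U)\ge c\,(L-\Im x)\qquad\text{for }x\in\gamma.
\end{equation}
In~\cite{LRR} the boundary and its approximations are also assumed to be flat near $\zp$. We do not need this.

Let $\phi$ be the conformal map from $U^r$ onto $\{\Re>0\}$ with $\phi(p_-)=0$, $\phi(p_+)=\infty$ and $|\phi(z)|=1$. It commutes with conjugation and maps $U$ onto the first quadrant. Write $\phi(z)=e^{i\theta}$ with $0<\theta<\pi/2$. Then $1-2\theta/\pi$ is the harmonic measure of $(p_-,p_+)$ in $U$ seen from $z$.

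The Dirichlet Green function $g$ of $U^r$ is the real part of
\[
 \tilde g(u,v)=-\frac1{2\pi}\log\frac{\phi(v)-\phi(u)}{\phi(v)+\ol{\phi(u)}}.
\]
This completion is analytic in $v$ and vanishes at $v=p_+$, as in the example of the strip in~\cite{LRR}. Following that paper, put $F_+=\partial_u\tilde g$, $F_-=\partial_{\bar u}\tilde g$ and
\begin{equation}\label{eq:ck}
 c_k=2i^k\sum_{\sigma\in\{\pm\}^k}\int_{\gamma^k}\prod_{j=1}^k\sigma_j\,F^{(\sigma_j)}_{-\sigma_j\sigma_{j+1}}(\bar y_{j+1},y_j)\,dy_j^{(\sigma_j)}.
\end{equation}
Indices are cyclic. The superscript $(-)$ denotes complex conjugation, and $(+)$ has no effect.

\subsection{Main result and an example}
Let $\cK_\theta$ be the integral operator on $L^2[\theta,\pi-\theta]$ with the smooth kernel
\[
 \cK_\theta(s,t)=\frac1{2\pi\cos\frac{s-t}2}.
\]

\begin{theorem}\label{thm:main}
For $\kappa\in\{1,2\}$, locally uniformly in $\alpha\in\CC$,
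\begin{equation}\label{eq:main}
 D_\eps(\alpha):=\EE_\kappa\big[(1-\alpha^2)^{q_\eps}(1-\alpha o_\eps)\big]\xrightarrow[\eps\to0]{}\det(I-\alpha\cK_\theta).
\end{equation}
Moreover, $\tr\cK_\theta^k=-(-2)^{k-1}c_k$ for all $k\ge1$.
\end{theorem}

The complete Bell polynomials $\mathsf B_j$ are defined by
\[
 \exp\Big(\sum_{k\ge1}x_k\frac{\alpha^k}{k!}\Big)=\sum_{j\ge0}\mathsf B_j(x_1,\dots,x_j)\frac{\alpha^j}{j!}.
\]

\begin{corollary}\label{cor:main}
Theorem~\ref{thm:intro} holds. In both models, for $j\ge0$ and $\sigma\in\{0,1\}$,
\begin{equation}\label{eq:bell}
 \EE_\kappa\Big[\binom{q_\eps}{j}o_\eps^\sigma\Big]\xrightarrow[\eps\to0]{}\frac{(-1)^{j+\sigma}}{(2j+\sigma)!}\,\mathsf B_{2j+\sigma}\Big(\big((-2)^{k-1}(k-1)!\,c_k\big)_{1\le k\le 2j+\sigma}\Big).
\end{equation}
In particular, $\EE_\kappa[n_\eps(z)^jo_\eps^\sigma]$ converges to a polynomial in $c_1,\dots,c_{2j+\sigma}$.
\end{corollary}

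\begin{proof}
With $s=1-\alpha^2$, the even and odd parts of $D_\eps(\alpha)$ are $\EE_\kappa[s^{q_\eps}]$ and $-\alpha\,\EE_\kappa[s^{q_\eps}o_\eps]$. By \eqref{eq:main}, these two expectations converge locally uniformly in $s\in\CC$ to entire functions that depend only on $\theta$. Their Taylor coefficients at $s=0$ give the convergence of the point probabilities of $(q_\eps,o_\eps)$. The value at $s=1$ shows that no mass is lost. The derivatives at $s=1$ give the convergence of the moments. This proves Theorem~\ref{thm:intro}.

The left-hand side of \eqref{eq:bell} is $(-1)^{j+\sigma}$ times the coefficient of $\alpha^{2j+\sigma}$ in $D_\eps$. So \eqref{eq:bell} follows from the expansion
\[
 \det(I-\alpha\cK_\theta)=\exp\Big(-\sum_{k\ge1}\frac{\alpha^k}{k}\tr\cK_\theta^k\Big)
\]
near $\alpha=0$. For the last claim, expand $(2q_\eps+o_\eps)^jo_\eps^\sigma$ using $o_\eps^2=o_\eps$.
\end{proof}

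\begin{example}
Direct integration gives $\tr\cK_\theta=\frac12-\frac\theta\pi$ and $\tr\cK_\theta^2=-\frac2{\pi^2}\log\sin\theta$. The limit $(n(z),o(z))$ therefore satisfies
\[
 \EE[o(z)]=\frac12-\frac\theta\pi,\qquad \EE[n(z)]=\frac14-\frac{\theta^2}{\pi^2}-\frac2{\pi^2}\log\sin\theta.
\]
In the strip $\{|\Im|<\pi/2\}$ one has $\theta=\Im z$, and these are the values found in~\cite{LRR}. Setting $\alpha=1$ in \eqref{eq:main} also gives $\PP[n(z)=0]=\det(I-\cK_\theta)$.
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

Fix $\kappa\in\{1,2\}$ and put $M=K_\kappa^{-1}-K_0^{-1}$. The \emph{zipper} is a simple path of faces of $\G$ that starts at $z$ and follows $\gamma$ within distance $O(\eps)$, with one straight run for each segment of $\gamma$. It stops on entering the outer face, which by \eqref{eq:cone} happens within $O(\eps)$ of $\zp$. Let $E_\eps$ be the set of the $O(1/\eps)$ edges that it crosses.

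\medskip\noindent\textbf{First step: the generating function as a determinant.}
Let $a$ be $1$ on oriented edges crossing the zipper from right to left, $-1$ on their reversals, and $0$ elsewhere. Then $\int_Aa=0$ unless $A$ encloses $z$. If $A$ encloses $z$, then $\int_Aa$ is $1$ when the left end of $A$ is black and $-1$ when it is white.

The vertices of $\partial$ to the left of the outermost enclosing arc are paired among themselves. So are those between the left ends of two consecutive enclosing arcs. Hence the colours of the left ends alternate, starting with black. There are thus $q_\eps+o_\eps$ arcs with $\int_Aa=1$ and $q_\eps$ arcs with $\int_Aa=-1$. Proposition~\ref{prop:formula}, applied to $-\alpha a$, gives
\begin{equation}\label{eq:T}
 D_\eps(\alpha)=\det(I-\alpha MS)=\det(I-\alpha T),\qquad T(w'b',wb)=M(b',w)S(w,b).
\end{equation}
Here $T$ is indexed by $E_\eps$, and the second equality is the identity $\det(I-XY)=\det(I-YX)$.

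\medskip\noindent\textbf{Second step: the limit of the matrix.}
For $x,y\in U$ define, with the principal logarithm,
\begin{equation}\label{eq:P}
 P(x,y)=P_0(x,y)+iP_1(x,y)=-2\tilde g(\bar y,x)=\frac1\pi\log\frac{\phi(x)-\ol{\phi(y)}}{\phi(x)+\phi(y)},
\end{equation}
where $P_0,P_1$ are real. This function is analytic in $x$ and harmonic in $y$, with no singularity at $x=y$. Let $\partial_\nu$ denote the derivative in $y$ in the direction $\nu$. The next lemma is proved in App.~\ref{app}.

\begin{lemma}\label{lem:kernel}
Let $b$ and $w$ be a black and a white endpoint of edges in $E_\eps$. Then $|M(b,w)|\le C\eps$. If $b\in B_j$, $\nu_w=\nu$, and $(b,w)\to(x,y)$ as $\eps\to0$ with $x,y\in\gamma\setminus\{\zp\}$, then
\[
 \eps^{-1}M(b,w)\to\partial_\nu P_j(x,y).
\]
\end{lemma}

Suppose that the zipper crosses $wb$ in the unit direction $\tau$. Then $b-w=a(w,b)\,ih\tau$. By \eqref{eq:K}, the vector $S(w,b)\nu_w$ equals $i\tau$ if $b\in B_0$ and $-\tau$ if $b\in B_1$. So $\eps^{-1}T$ is bounded and converges pointwise to the entries of
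\[
 \cT(x,y)=\begin{pmatrix}\partial_{i\tau}P_0&-\partial_\tau P_0\\ \partial_{i\tau}P_1&-\partial_\tau P_1\end{pmatrix}(x,y).
\]
Here $\tau$ is the direction of $\gamma$ at $y$, and the rows and columns correspond to the types of $b'$ and $b$. Along a straight run the two types alternate, so each occurs once per length $\eps$. By dominated convergence,
\begin{equation}\label{eq:traces}
 \tr T^k\longrightarrow t_k:=\int_{\gamma^k}\tr\big[\cT(y_1,y_2)\cdots\cT(y_k,y_1)\big]\,|dy_1|\cdots|dy_k|.
\end{equation}

\medskip\noindent\textbf{Third step: evaluation of the traces.}
Identify $(u,v)\in\RR^2$ with $f=u+iv$. Then $\cT(x,y)$ sends $f$ to
\[
 u\,\partial_{i\tau}P-v\,\partial_\tau P=i\big(f\tau\,\partial_yP-\bar f\bar\tau\,\partial_{\bar y}P\big)=-2i\big(f\tau F_-(\bar y,x)-\bar f\bar\tau F_+(\bar y,x)\big).
\]
In the coordinates $(f^{(+)},f^{(-)})=(f,\bar f)$, the $(\sigma,\sigma')$ entry of $\cT(x,y)|dy|$ is therefore
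\begin{equation}\label{eq:entry}
 -2i\sigma'F^{(\sigma)}_{-\sigma\sigma'}(\bar y,x)\,dy^{(\sigma')}=\frac{\sigma}{\pi i}\,\frac{dY^{\sigma'}}{X^\sigma+Y^{\sigma'}}.
\end{equation}
On the right we have used \eqref{eq:P} and written $Y^+=\phi(y)$ and $Y^-=-\ol{\phi(y)}$, with $X^\pm$ defined in the same way from $x$. Inserting the left-hand side of \eqref{eq:entry} in \eqref{eq:traces} gives $t_k=-(-2)^{k-1}c_k$.

Now insert the right-hand side. As $y$ runs along $\gamma$, the points $Y^+$ and $Y^-$ run from $e^{i\theta}$ and $e^{i(\pi-\theta)}$ to their common endpoint $\phi(\zp)$ on the positive imaginary axis. Both paths have finite length because $\cT$ is bounded. The factor $\sigma$ reverses the second path. Together they form a contour $\Gamma$ from $e^{i\theta}$ to $e^{i(\pi-\theta)}$ in the upper half-plane, and
\[
 t_k=\frac1{(\pi i)^k}\int_{\Gamma^k}\prod_{j=1}^k\frac{dY_j}{Y_j+Y_{j+1}}.
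\]
The integrand is analytic when all $Y_j$ lie in the upper half-plane. So $t_k$ does not depend on $\gamma$ or $\zp$, and we may take $Y_j=e^{is_j}$ with $\theta\le s_j\le\pi-\theta$. The $j$th factor, including $1/(\pi i)$, becomes $e^{i(s_j-s_{j+1})/2}\cK_\theta(s_j,s_{j+1})\,ds_j$. The phases cancel around the cycle, so $t_k=\tr\cK_\theta^k$.

The Taylor coefficients of $\det(I-\alpha T)$ are universal polynomials in the traces $\tr T^k$. They therefore converge to those of $\det(I-\alpha\cK_\theta)$. The matrix $T$ has $O(1/\eps)$ rows and entries of size $O(\eps)$, so Hadamard's inequality bounds the $k$th coefficient by $C^kk^{k/2}/k!$. The convergence is thus locally uniform on $\CC$. In view of \eqref{eq:T}, this proves Theorem~\ref{thm:main}.\qed

\appendix
\section{Inverse Kasteleyn matrices along the zipper}\label{app}

We prove Lemma~\ref{lem:kernel} from two standard facts about the square lattice of mesh $\eps$.
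\begin{itemize}
\item[(H1)] If $\psi$ is discrete harmonic and $|\psi|\le N$ in a disc of radius $\rho$, then its increments along edges in the concentric disc of radius $\rho/2$ are at most $CN\eps/\rho$. If locally bounded discrete harmonic functions converge pointwise, then they converge locally uniformly together with their difference quotients \cite[Corollary 2.8 and Proposition 3.1]{CS}.
\item[(H2)] Suppose that uniformly bounded, simply connected discrete domains with marked boundary arcs converge in the Carath\'eodory sense. Then the harmonic measures of the arcs converge locally uniformly to their continuum counterpart. So do the Dirichlet Green functions, off the diagonal \cite[Corollary 3.11 and Theorem 3.12]{CS}.
\end{itemize}

A \emph{face function} $\psi$ assigns a value to each bounded face of $U_\eps$, and a \emph{boundary value} to each side of an edge that borders the outer face. For a white vertex $w$, let $\nabla\psi(w)$ be the increment of $\psi$ across its edge in the direction $\nu_w$. For a bounded face $x$, put
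\[
 \Delta_\kappa\psi(x)=\sum_{w\sim x}\kappa_w\big(\psi(x)-\psi(x_w)\big),
\]
where $\psi(x_w)$ is the value on the other side of $w$. Except in the bottom row of faces, this is the usual positive Laplacian.

Let $G_\kappa(x,\cdot)$ solve $\Delta_\kappa G_\kappa(x,\cdot)=\delta_x$ with zero boundary values. The last edge crossed by the zipper has a black end $b_*\in B_1$ on the outer face. Let $J_\eps$ be the part of the boundary of $U_\eps$ running counterclockwise from $b_0$ to $b_*$. Let $m_\kappa$ solve $\Delta_\kappa m_\kappa=0$ with boundary value $1$ on $J_\eps$ and $0$ elsewhere. By the maximum principle, $G_\kappa$ and $m_\kappa$ are well defined for every $\kappa\ge0$, the symmetric function $G_\kappa$ is nonincreasing in $\kappa$, and $0\le m_\kappa\le1$.

\begin{lemma}\label{lem:green}
For $\kappa\ge0$, $x\in B_0$ and any white vertex $w$,
\[
 K_\kappa^{-1}(x,w)=\nabla G_\kappa(x,\cdot)(w),\qquad K_\kappa^{-1}(b_*,w)=-\nabla m_\kappa(w).
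\]
\end{lemma}

\begin{proof}
Summation by parts in \eqref{eq:K} gives
\[
 \sum_{w'}\nabla\psi(w')\,(K_\kappa f)(w')=\sum_{x\in B_0}f(x)\Delta_\kappa\psi(x)-\sum_{b\in B_1}f(b)\curl\psi(b).
\]
Here $\curl\psi(b)$ is the sum of the counterclockwise increments of $\psi$ across the edges of $U_\eps$ at $b$. This sum telescopes to zero unless the boundary value of $\psi$ jumps at $b$. So $\curl G_\kappa(x,\cdot)=0$ and $\curl m_\kappa=\delta_{b_*}$ on $B_1$, since $b_0\notin B_1$. Take $f=K_\kappa^{-1}\delta_w$, and $\psi=G_\kappa(x,\cdot)$ or $\psi=m_\kappa$.
\end{proof}

Fix $\eta>0$ with $\gamma\subset\{\Im>2\eta\}$. Call a face function \emph{$N$-bounded harmonic} if it has zero boundary values, is harmonic outside the bottom row, and is at most $N$ in absolute value on $\{\Im\ge\eta\}$. For $\kappa\in\{1,2\}$ put
\[
 H=G_\kappa-G_0,\qquad m=m_0-m_\kappa.
\]

\begin{lemma}\label{lem:limit}
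The function $m$ is $C$-bounded harmonic, and so is $H(x,\cdot)=H(\cdot,x)$ for $\Im x\ge\eta$. Locally uniformly in $x,y\in U\cap\{\Im>\eta\}$,
\[
 H(x,y)\to P_0(x,y),\qquad m(y)\to P_1(\zp,y).
\]
\end{lemma}

\begin{proof}
The poles cancel in $H$ and the boundary values cancel in $m$. Let $G^r$ be the Dirichlet Green function on the faces of $U_\eps^r$, and let $m^r$ be the harmonic measure of $J_\eps$ there. By reflection,
\[
 G^r(x,y)\pm G^r(x,\bar y)\qquad\text{and}\qquad m^r(y)\pm m^r(\bar y)
\]
are $G_0$ and $m_0$ for the sign $+$, and $G_2$ and $m_2$ for the sign $-$. Hence
\[
 0\le-H(x,y)\le G_0(x,y)-G_2(x,y)=2G^r(x,\bar y).
\]
Comparison with the Green function of a large disc shows that this is bounded for $|x-\bar y|\ge\eta$. This proves the first claim.

The functions $G_1$ and $m_1$ are the ordinary Green function and harmonic measure on the faces of $U_\eps$. In the continuum, the Green function and harmonic measure of $U$ are again the odd combinations of those of $U^r$. The arc $J_\eps$ converges to the arc $J$ of $\partial U^r$ running counterclockwise from $p_+$ to $\zp$. So for both values of $\kappa$, (H2) gives
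\[
 H(x,y)\to-2g(x,\bar y)=P_0(x,y),\qquad m(y)\to2\hm(\bar y),
\]
where $\hm$ is the harmonic measure of $J$ in $U^r$. The first limit extends to the diagonal by (H1).

Finally, $\phi(J)$ is the part of the imaginary axis above $\phi(\zp)$. Thus $\hm(\bar y)=\beta/\pi-1/2$, where $\beta=\arg\big(\phi(\zp)-\ol{\phi(y)}\big)$. Since $\arg(\phi(\zp)+\phi(y))=\pi-\beta$, formula \eqref{eq:P} gives $P_1(\zp,y)=2\hm(\bar y)$.
\end{proof}

\begin{lemma}\label{lem:gradient}
If $\psi$ is $N$-bounded harmonic, then $|\nabla\psi(w)|\le CN\eps$ for all $w$ within $O(\eps)$ of $\gamma$.
\end{lemma}

\begin{proof}
The linear function $d(y)=L+\eps-\Im y$ is harmonic, and it is positive at all faces of $U_\eps$ and their neighbours. By the maximum principle, $|\psi|\le Nd/(L-\eta)$ on $\{\Im\ge\eta\}$. This proves the claim when $d(w)\le C_1\eps$, for any fixed $C_1$. If $d(w)>C_1\eps$ and $C_1$ is large, then by \eqref{eq:cone} a disc of radius $c\,d(w)$ around $w$ is covered by bounded faces in $\{\Im\ge\eta\}$. On this disc $|\psi|\le CNd(w)$, and (H1) applies.
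\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
We write $M(b,w)=\nabla\psi_b(w)$ for a face function $\psi_b$. For $b\in B_0$, Lemma~\ref{lem:green} allows us to take $\psi_b=H(b,\cdot)$.

Now let $b\in B_1$. Every face visited by the zipper has one corner in $B_1$. These corners form a path in $U_\eps$ along $\gamma$, and we let $\pi_b$ be its portion from $b_*$ to $b$. The matrices $K_\kappa$ and $K_0$ have the same rows in the bulk. So $f=M(\cdot,w)$ satisfies the Cauchy--Riemann equation
\[
 f(e+ih\nu_e)-f(e-ih\nu_e)=f(e+h\nu_e)-f(e-h\nu_e)
\]
at every white vertex $e$ in the bulk. Summing it along $\pi_b$ and using Lemma~\ref{lem:green}, we get $M(b,w)=\nabla\psi_b(w)$ with
\begin{equation}\label{eq:conj}
 \psi_b(y)=m(y)+\sum_{e\in\pi_b}\pm\nabla H(\cdot,y)(e).
\end{equation}
The sign is $+$ when $\pi_b$ runs through $e$ in the direction $i\nu_e$.

For $\Im y\ge\eta$, each of the $O(1/\eps)$ terms of the sum is $O(\eps)$, by Lemmas~\ref{lem:limit} and~\ref{lem:gradient}. Thus $\psi_b$ is $C$-bounded harmonic for both types of $b$. A second application of Lemma~\ref{lem:gradient} gives $|M(b,w)|\le C\eps$.

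Let $b\to x\in\gamma\setminus\{\zp\}$, and fix $y\in U$ with $\Im y>\eta$. If $b\in B_0$, then $\psi_b(y)\to P_0(x,y)$ by Lemma~\ref{lem:limit}. If $b\in B_1$, then by (H1) and dominated convergence the sum in \eqref{eq:conj} tends to the integral, along $\gamma$ from $\zp$ to $x$, of the derivative of $P_0(\cdot,y)$ along the right-hand normal. Since $P(\cdot,y)$ is analytic, this integral equals $P_1(x,y)-P_1(\zp,y)$. Adding the limit of $m(y)$ gives $\psi_b(y)\to P_1(x,y)$. In both cases the difference quotients in $y$ converge as well, by (H1). This is the second assertion of the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} J.~Aru, A.~Sep\'ulveda and W.~Werner. On bounded-type thin local sets of the two-dimensional Gaussian free field. \emph{J. Inst. Math. Jussieu} 18 (2019), 591--618.

\bibitem{BC} M.~Basok and D.~Chelkak. Tau-functions \`a la Dub\'edat and probabilities of cylindrical events for double-dimers and CLE(4). \emph{J. Eur. Math. Soc.} 23 (2021), 2787--2832.

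\bibitem{BI} M.~Basok and K.~Izyurov. Nesting of double-dimer loops: local fluctuations and convergence to the nesting field of CLE(4). arXiv:2501.01574, 2025.

\bibitem{BLQ} N.~Berestycki, M.~Lis and W.~Qian. Free boundary dimers: random walk representation and scaling limit. \emph{Probab. Theory Related Fields} 186 (2023), 735--812.

\bibitem{CS} D.~Chelkak and S.~Smirnov. Discrete complex analysis on isoradial graphs. \emph{Adv. Math.} 228 (2011), 1590--1630.

\bibitem{Ciu} M.~Ciucu. Enumeration of perfect matchings in graphs with reflective symmetry. \emph{J. Combin. Theory Ser. A} 77 (1997), 67--97.

\bibitem{Dub} J.~Dub\'edat. Double dimers, conformal loop ensembles and isomonodromic deformations. \emph{J. Eur. Math. Soc.} 21 (2019), 1--54.

\bibitem{Kas} P.~W.~Kasteleyn. Graph theory and crystal physics. In \emph{Graph Theory and Theoretical Physics}, Academic Press, 1967, 43--110.

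\bibitem{Ken00} R.~Kenyon. Conformal invariance of domino tiling. \emph{Ann. Probab.} 28 (2000), 759--795.

\bibitem{Ken14} R.~Kenyon. Conformal invariance of loops in the double-dimer model. \emph{Comm. Math. Phys.} 326 (2014), 477--497.

\bibitem{KPW} R.~Kenyon, J.~Propp and D.~Wilson. Trees and matchings. \emph{Electron. J. Combin.} 7 (2000), R25.

\bibitem{KW} R.~Kenyon and D.~Wilson. Boundary partitions in trees and dimers. \emph{Trans. Amer. Math. Soc.} 363 (2011), 1325--1364.

\bibitem{Kup} G.~Kuperberg. An exploration of the permanent-determinant method. \emph{Electron. J. Combin.} 5 (1998), R46.

\bibitem{LRR} M.~Lis, L.~Rey and K.~Ryan, with an appendix by A.~Sep\'ulveda. Conformally invariant boundary arcs in double dimers. arXiv:2409.18015, 2024.

\bibitem{OAI} OpenAI. The curve scaling limit of half-plane double dimers. Preprint, \url{https://github.com/openai/math}, September 2026.

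\bibitem{QW} W.~Qian and W.~Werner. Coupling the Gaussian free fields with free and with zero boundary conditions via common level lines. \emph{Comm. Math. Phys.} 361 (2018), 53--80.

\bibitem{Russ} M.~Russkikh. Dimers in piecewise Temperleyan domains. \emph{Comm. Math. Phys.} 359 (2018), 189--222.

\end{thebibliography}
\end{document}
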